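# Ghost Signals in Presburger Arithmetic

Claude

*Autonomous unpublished manuscript*

### Complete Termination Certificates for Busy Waiting

**Abstract.** Termination proofs for busy-waiting programs rest on annotations that someone has to invent. We consider finite-state threads that fork without bound, share unbounded counters and busy-wait for counters to reach thresholds. We prove that every such program that terminates under fair scheduling has a ghost signal argument whose invariant, fuel and assignment of obligations are definable in Presburger arithmetic. These annotations can therefore always be found and checked automatically. The result follows from a liveness counterpart of Leroux's theorem on inductive invariants of vector addition systems. It fails as soon as one instruction may test a counter for zero.

## 1 Introduction

A thread that busy-waits makes progress only if other threads help it. Reinhard and Jacobs [1] verify termination of such programs with *ghost signals*. Each unproductive loop iteration is charged to a signal that another thread is obliged to set, and a well-founded order prevents circular waiting. Obligations of this kind underlie several later liveness logics [2,3,4]. In all of them, the proof author supplies the invariants, the ranks and the distribution of obligations. This is laborious: the two tool-checked case studies in [1] have annotation overheads of 435% and 700%.

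We ask whether there is a decidable assertion language in which the annotations are guaranteed to exist, even when the number of threads is unbounded. Relative completeness does not answer this question, because it lets assertions describe arbitrary computations.

For safety, the answer is known. Finite-state threads with shared counters form a vector addition system. The reachable states of such a system need not be definable in Presburger arithmetic [5]. Nevertheless, Leroux proved that every true Presburger safety property has an inductive Presburger invariant [6]. For fair termination, Jančar proved decidability in 1990 [7], by a reduction to reachability that does not yield a ranking argument for the program. To the best of our knowledge, no counterpart of Leroux's theorem was known for liveness under an adversarial fair scheduler.

We prove such a counterpart. If a program of this class terminates under fair scheduling, then three Presburger formulas prove it. They give an invariant, a well-founded amount of fuel, and the location of a thread that is obliged to make progress. All three depend only on the current counter values and thread counts.

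In § 2 we introduce the programs, the certificates and the ideas of the proof. In § 3 we certify a producer-consumer program. In § 4 we show that a single zero test destroys completeness, and in § 5 we derive a synthesis procedure. We discuss related work in § 6 and conclude in § 7. The appendix contains the formal definitions and all proofs.

## 2 A Guide on Finding Termination Certificates

### 2.1 Threads, Counters & Retries

A *counter program* has finitely many code locations and finitely many shared counters over $\mathbb N$. An instruction atomically takes given amounts from the counters and gives other amounts back. Its thread then continues, forks or finishes.

An instruction is enabled if the counters hold enough to be taken. If no instruction at a thread's location is enabled, the location is *blocked*. A thread scheduled there makes a *failed attempt*, which changes nothing. This is busy waiting.

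A shared variable with a finite domain is represented by one counter per value. Hence reads, writes, compare-and-swap and arbitrary loops over finite data are available. So are spin locks, semaphores and unbounded pools of indistinguishable jobs. A *state* records the counter values and the number of threads at each location. The initial states may form any Presburger set.

### 2.2 Certificates

A *certificate* consists of three Presburger-definable objects:

- an invariant $\mathit{Inv}$;
- for each state $s$, a downward-closed set $\mathit{fuel}(s)\subseteq\mathbb N^n$;
- for each state $s$, a responsible location $\mathit{resp}(s)$.

No step may enlarge the fuel, and the responsible location may change only when the fuel shrinks. While threads remain, the responsible location must be occupied and not blocked, and every step taken from it must shrink the fuel.

*Fuel.* Downward-closed sets are well-founded under inclusion, by Dickson's lemma. Lexicographic ranks are a special case: a tuple corresponds to the set of all lexicographically smaller tuples.

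*Signals.* A certificate is a ghost signal argument with one unset signal at a time. Whenever the fuel shrinks, we set the current signal and create a new one. Its obligation goes to a thread at the responsible location. Every step that leaves the fuel unchanged belongs to another thread, and is justified by waiting for this signal. The holder of the obligation never waits.

Assigning an obligation to another thread is a feature of the variant of ghost signals in [2]. We prove soundness of certificates directly and do not give derivations in the syntax of [1].

> **Theorem 1 (Soundness & Completeness).** A counter program has no fair infinite execution if and only if it has a certificate.

### 2.3 Fair Executions Need Not Be Periodic

Consider two pools $x$ and $y$, initially $1$ and $0$. A dispatcher repeatedly either turns one $x$ into two $y$, or turns one $y$ into one $x$. One thread waits for $x\geq 1$ and another for $y\geq1$. If either succeeds, it raises a flag on which all threads exit.

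This program has a fair infinite execution. The dispatcher empties $x$, the first waiter fails, the dispatcher empties $y$, the second waiter fails, and so on.

No fair infinite execution is ultimately periodic. Both pools must return to zero infinitely often, so a period would leave both unchanged. But a period must contain a doubling step, which increases $x+y$. A completeness proof therefore cannot argue by ruling out repeatable cycles.

### 2.4 From Rounds to Fuel

Fairness says that finitely many Presburger sets $F_0,\dots,F_{k-1}$ are each visited infinitely often. For example, one of them says that a given location is empty, is blocked or is just taking a step. A *round* is a piece of execution that starts in $F_0$, visits the other sets in order and returns to $F_0$. Our proof has two parts.

*Ranking the Rounds.* We first show that finitely many affine functions suffice for every round to decrease one of them from a positive value. If not, there is a sequence of rounds that escapes every affine function. Farkas' lemma then gives a direction $w$ in which the state can grow. In the limit, a surplus in direction $w$ can be carried through all the $F_j$.

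The difficulty is that this limit behaviour need not be realized by any round. We therefore splice the beginning of one round with the end of another. The spliced run converts part of the surplus into a form that $F_j$ tolerates, and it can be repeated until the whole surplus is converted. This yields a fair infinite execution.

*Forgetting the History.* The affine functions compare the two ends of a round, whereas a certificate only sees the current state. We apply Leroux's theorem to a system that stores guesses for the states at which a round visits the $F_j$. Quantifying over these guesses gives the fuel and the responsible location.

## 3 A Realistic Example

The following program adapts the case study of [1] in which unboundedly many producers and consumers share a one-place buffer. We abstract from the transmitted values. The main thread keeps forking until a timer thread stops it. Initially $\mathit{go}=\mathit{empty}=1$, the other counters are $0$, and there is one thread each at `main` and `timer`.

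| Location | Takes | Gives | Continues as |
|---|---|---|---|
| `main` | go | go | `main`, `prod`, `cons` |
| `main` | stop | stop | (finishes) |
| `timer` | go | stop | (finishes) |
| `prod` | empty | full | (finishes) |
| `cons` | full | empty | (finishes) |

*Invariant.* Writing $\#\ell$ for the number of threads at $\ell$, we take
$$\mathit{go}+\mathit{stop}=1,\qquad \mathit{empty}+\mathit{full}=1,\qquad \#\mathtt{timer}=\mathit{go},\qquad \#\mathtt{cons}=\#\mathtt{prod}+\mathit{full}.$$

*Fuel.* We use the lexicographic rank $(1,0)$ while $\mathit{go}=1$, and $(0,\#\mathtt{main}+\#\mathtt{prod}+\#\mathtt{cons})$ afterwards.

*Responsibility.* While $\mathit{go}=1$, the timer is responsible. Afterwards, `main` is responsible if it is occupied. Otherwise, `cons` is responsible if the buffer is full and `prod` if it is empty.

*Verifying Termination.* While $\mathit{go}=1$, only the timer changes the rank, and it lowers it. Afterwards, every successful step lowers it. The invariant shows that the responsible location is occupied and not blocked whenever a thread remains.

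## 4 Waiting for Zero

A failed attempt observes that a counter is too small, but the thread cannot act on this observation. Suppose we allow one instruction to be enabled only when a certain counter is zero. Safety properties of vector addition systems with one zero test still have Presburger invariants [8]. Termination is different.

> **Theorem 2 (One Zero Test).** There is a two-thread counter program with one zero-testing instruction that has no fair infinite execution and no certificate.

The program in § E can starve a waiting thread for a number of rounds quadratic in its input, but not forever. The zero test is what prevents the splicing of § 2.4. Hence Theorem 1 is not a consequence of the existence of Presburger invariants alone.

## 5 Automation

*Synthesis.* The conditions on a certificate are Presburger sentences, a fixed number for each instruction and location. Our proof also shows that a program without a certificate has a finite, checkable witness of a fair infinite execution, which we call a *pump* (§ D.1). Enumerating certificates and pumps in parallel therefore decides fair termination and produces the annotations whenever the program terminates. This also gives a new proof of the decidability result of [7] for these programs.

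*Size.* No primitive recursive function bounds the size of the smallest certificate. Let one thread simulate a vector addition system while a flag is up, and let a second thread lower the flag. The first thread then waits for some counter of the system to be positive. This program has a fair infinite execution exactly when the zero vector is reachable, which is Ackermann-hard to decide [9,10]. A primitive recursive bound would give a primitive recursive decision procedure.

*Other Liveness Properties.* Theorem 3 in § D.1 holds for arbitrary Presburger sets $F_j$. We may thus add further sets of states and certify that no fair infinite execution visits all of them infinitely often. The function $\mathit{resp}$ may then also name one of these sets, which the current state must avoid. Together with a finite monitor in the shared state, this covers properties such as responsiveness of a server.

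## 6 Related & Future Work

Ghost signals [1], their extension by Fasse and Jacobs [2], TaDA Live [3], Lawyer [4] and Lilo [11] handle heaps and module boundaries, which we do not. They leave the annotations to the user. Zhang, Gregersen and Tassarotti [12] prove completeness of logically atomic specifications, a result about safety in a higher-order assertion language. The shape of our certificates is the method of helpful directions [13,14], which is known to be complete when arbitrary ranks are allowed.

The closest results are those of Jančar [7] and Leroux [6]. Jančar decides whether a Petri net has a run satisfying threshold conditions infinitely often, which includes weak fairness. The ordering on runs in Lemma 1 goes back to these two papers, and we use two of Leroux's theorems as black boxes. Ganty and Majumdar [15] and Baumann et al. [16] decide fair termination of asynchronous and of context-bounded programs by reduction to Petri net reachability.

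Blondin et al. [17] use Leroux's theorem to obtain complete Presburger certificates for liveness of replicated systems. Their scheduler is stochastic and the number of threads is constant along each run. For adversarial fairness, Esparza and Meyer [18] give an SMT-based method that is not complete, and Farzan, Kincaid and Podelski [19] give a proof system for parameterized programs.

Covering the rounds by finitely many ranking relations follows the transition invariants of Podelski and Rybalchenko [20]. The use of Farkas' lemma for linear ranking functions is also theirs [21]. Our contributions are that such a cover always exists here, and that it can be turned into a Presburger certificate without history.

We leave open whether some richer decidable assertion language is complete in the presence of one zero test.

## 7 Conclusion

For finite-state threads that fork freely and busy-wait on shared counters, Presburger arithmetic expresses a termination argument for every fairly terminating program. The argument can be synthesized, and it needs no history variables. The underlying theorem extends Leroux's invariant theorem from safety to liveness, and it does not survive the addition of one zero test.

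# Appendix

In § A we fix notation and state the results we import. In § B we define programs, and in § C we define certificates and prove them sound. In § D we prove completeness. In § E we treat the zero test.

## A General

Vectors are ordered componentwise. A subset of $\mathbb N^d$ is *Presburger* if it is first-order definable in $(\mathbb N,+)$. Equivalently, it is a finite union of sets $b+\Pi$, where $\Pi\subseteq\mathbb N^d$ is a finitely generated additive monoid. For a finite set $G$ of vectors, $\mathbb NG$ is the monoid it generates.

A *cone* is a subset of $\mathbb Q^n$ that contains $0$ and is closed under addition and multiplication by nonnegative rationals. We write $\mathrm{cone}(S)$ for the cone generated by $S$. If $S$ is a monoid, then $\mathrm{cone}(S)$ consists of the vectors that have a positive integer multiple in $S$. Hence, on monoids, $\mathrm{cone}$ commutes with finite intersections and with composition of relations.

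A cone is *definable* if it is first-order definable in $(\mathbb Q,+,<,0)$. By quantifier elimination, the topological closure of a definable cone is a finite union of finitely generated cones. As this closure is itself a cone, it is finitely generated.

**Definition 1 (Vector Addition Systems).** A *VAS* is a finite set of actions in $\mathbb Z^d$. Its *configurations* are the elements of $\mathbb N^d$. We write $x\to y$ if $y-x$ is an action, and $\to^*$ for the reflexive transitive closure.

We constantly use *monotonicity*: if $x\to^*y$ and $u\in\mathbb N^d$, then $x+u\to^*y+u$. We import two theorems of Leroux [6].

**Fact 1.** For every VAS and every configuration $m$, the set
$$P_m=\{(u,v)\in\mathbb N^d\times\mathbb N^d \mid m+u\to^*m+v\}$$
is a monoid and $\mathrm{cone}(P_m)$ is definable.

**Fact 2.** Let $X,Y$ be Presburger sets of configurations of a VAS such that $Y$ is not reachable from $X$. Then some Presburger set contains $X$, is disjoint from $Y$ and is closed under $\to$.

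**Definition 2 (Period Sets).** A *period set* for a pair $x\to^*y$ is a monoid $P\subseteq\mathbb N^d\times\mathbb N^d$ such that $\mathrm{cone}(P)$ is definable and $x+u\to^*y+v$ for all $(u,v)\in P$.

**Lemma 1.** Every infinite sequence of pairs $x_n\to^*y_n$ has an infinite subsequence with the following property. Each member $(x_m,y_m)$ has a period set that contains $(x_n-x_m,\,y_n-y_m)$ for all later members $(x_n,y_n)$.

*Proof.* Fix a run for each pair. Describe a run $m_0\to\dots\to m_s$ by its source, its target and the word of pairs $(m_i-m_{i-1},\,m_{i-1})$. Compare letters by equality of actions and by $\leq$ on configurations. Compare words by subword embedding, and sources and targets by $\leq$. By the lemmas of Dickson and Higman, some infinite subsequence of the runs is increasing.

A run above $m_0\to\dots\to m_s$ has the form
$$m_0+u_0\to^*m_0+u_1\to m_1+u_1\to^*m_1+u_2\to\cdots\to m_s+u_s\to^*m_s+u_{s+1}$$
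with all $u_i\in\mathbb N^d$. So $(u_0,u_{s+1})$ lies in the relational composition of $P_{m_0},\dots,P_{m_s}$. By Fact 1 and monotonicity, this composition is a period set for $(m_0,m_s)$. ∎

**Lemma 2.** Let $K$ be a cone with closure $\overline K$.

1. Some $q\in K$ satisfies $q+\overline K\subseteq K$.
2. Suppose $g_1,\dots,g_r$ generate $\overline K$ and $\delta=\sum\alpha_ig_i$ with all $\alpha_i>0$. Then for every $u$ in the linear span of $K$, we have $N\delta-u\in K$ for all large $N$.

*Proof.* Choose a basis of the span inside $K$, and let $q$ be its sum. Given $e\in\overline K$, choose $e'\in K$ so close to $e$ that all coordinates of $e-e'$ in this basis exceed $-1$. Then $q+e=(q+e-e')+e'\in K$.

For the second claim, $u+q$ is a linear combination of the $g_i$. So $N\delta-u-q\in\overline K$ for large $N$, and the first claim applies. ∎

## B Language

**Definition 3 (Counter Programs).** A *counter program* consists of:

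- finite sets $L$ of locations and $Z$ of counters;
- finitely many instructions $(\ell,\mathit{take},\mathit{give},\mathit{next})\in L\times\mathbb N^Z\times\mathbb N^Z\times\mathbb N^L$;
- a Presburger set of initial states, where a *state* is an element of $\mathbb N^{Z\cup L}$.

An instruction is *enabled* if the counter values are at least $\mathit{take}$. A location is *blocked* if none of its instructions is enabled.

**Definition 4 (Executions).** An execution starts in an initial state and gives each thread an identity. Each step selects an unfinished thread, at some location $\ell$.

If $\ell$ is blocked, nothing changes. Otherwise the thread executes any enabled instruction at $\ell$. This subtracts $\mathit{take}$, adds $\mathit{give}$ and replaces the thread by the multiset $\mathit{next}$ of threads. One of these inherits its identity and the others are new. If $\mathit{next}=0$, the thread finishes.

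An infinite execution is *fair* if, at every point, every unfinished thread takes a later step.

## C Certificates & Soundness

**Definition 5 (Certificates).** A *certificate* consists of a Presburger set $\mathit{Inv}$ of states, a Presburger relation assigning a set $\mathit{fuel}(s)\subseteq\mathbb N^n$ to each state $s$, and a Presburger function $\mathit{resp}$ from states to $L\cup\{\bot\}$. We require that $\mathit{Inv}$ contains the initial states and that every $s\in\mathit{Inv}$ satisfies:

- **(C1)** $\mathit{fuel}(s)$ is downward closed.
- **(C2)** If an instruction leads from $s$ to $s'$, then $s'\in\mathit{Inv}$ and $\mathit{fuel}(s')\subseteq\mathit{fuel}(s)$. If the two sets are equal, then $\mathit{resp}(s')=\mathit{resp}(s)$.
- **(C3)** If $s$ has a thread, then $\mathit{resp}(s)$ is an occupied location that is not blocked. Every instruction executed at this location from $s$ strictly shrinks the fuel.

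**Lemma 3 (Soundness).** A program with a certificate has no fair infinite execution.

*Proof.* Suppose there is one. By (C1), (C2) and Dickson's lemma, the fuel is eventually constant along it. From then on, $\mathit{resp}$ is a constant location $\ell$.

By (C3), some thread is at $\ell$ at that point, and by fairness it takes another step. Since $\ell$ is not blocked, this step executes an instruction at $\ell$ and shrinks the fuel. A contradiction. ∎

## D Completeness

### D.1 Pumps & Measures

Fix a VAS and Presburger sets $X,F_0,\dots,F_{k-1}\subseteq\mathbb N^d$ with $k\geq1$. "Reachable" means reachable from $X$.

**Definition 6 (Fair Sequences).** A *fair sequence* is an infinite sequence $c_0\to^*c_1\to^*\cdots$ with $c_0\in X$, such that each $F_j$ contains $c_n$ for infinitely many $n$. Consecutive members may be equal.

**Definition 7 (Pumps).** A *pump* consists of a reachable configuration $c$, a vector $w\in\mathbb N^d$, an integer $\mu\geq1$ and, for each $j<k$, vectors $x_j,a_j\in\mathbb N^d$ with $x_j+\mathbb Na_j\subseteq F_j$. We require runs

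- **(P1)** $c\to^*c+w$,
- **(P2)** $c+\mu w\to^*c+a_j\to^*c+\lambda_jw$ for some $\lambda_j\in\mathbb N$,
- **(P3)** $c\to^*x_j\to^*c+\lambda_j'w$ for some $\lambda'_j\in\mathbb N$.

**Definition 8 (Measures).** A *measure* consists of a Presburger set $I\supseteq X$ closed under $\to$, a Presburger family of downward-closed sets $E(c)\subseteq\mathbb N^n$, and a Presburger function $h$ into $\{0,\dots,k-1\}$. For all $c,c'\in I$ we require:

- if $c\to c'$, then $E(c')\subseteq E(c)$;
- if $E(c)=E(c')$, then $h(c)=h(c')$;
- $c\notin F_{h(c)}$.

> **Theorem 3 (Liveness Invariants for VAS).** The following are equivalent:
> (i) there is no fair sequence; (ii) there is no pump; (iii) there is a measure.

We prove the two easy implications here. Lemmas 5 and 6 show that (ii) implies (iii).

**Lemma 4.** (iii) implies (i), and (i) implies (ii).

*Proof.* Given a measure, $E$ is eventually constant along any sequence $c_0\to^*c_1\to^*\cdots$ from $X$. Then $h$ is eventually a constant $j$, and the sequence eventually avoids $F_j$.

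Given a pump, start from any configuration $c+Nw$ and choose $s$ with $s\mu\geq N$. By monotonicity,
$$c+Nw\to^*c+s\mu w\to^*c+sa_j\to^*x_j+sa_j\to^*c+\lambda'_jw+sa_j\to^*c+(\lambda_j'+s\lambda_j)w.$$
This run visits $F_j$ and ends in $c+\mathbb Nw$. Repeating it for $j=0,\dots,k-1$ in cyclic order gives a fair sequence. ∎

### D.2 Ranking the Rounds

For a tuple $z=(z^0,\dots,z^k)$ of vectors, let $\Delta(z)=z^k-z^0$.

**Definition 9 (Rounds).** A *round* is a tuple with $z^0\to^*z^1\to^*\cdots\to^*z^k$, where $z^0$ is reachable, $z^j\in F_j$ for $j<k$, and $z^k\in F_0$. An affine function $f$ with integer coefficients *ranks* $z$ if $f(z^0)>0$ and $f(z^k)<f(z^0)$.

**Lemma 5.** If there is no pump, then there are finitely many affine functions such that every round is ranked by one of them.

*Proof.* Suppose no finite family suffices. We construct a pump.

Enumerate the affine functions with integer coefficients, and let $z_n$ be a round that none of the first $n$ of them ranks. Then

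$$\text{each affine function ranks only finitely many } z_n. \tag{1}$$

This property is inherited by subsequences.

*Step 1: Choosing a Subsequence.* Apply (1) to the functions $x\mapsto x_i+1$. This gives $\Delta(z_n)\geq0$ for almost all $n$. By the pigeonhole principle, Dickson's lemma and $k$ applications of Lemma 1, we can pass to a subsequence with the following properties.

- We have $0\leq\Delta(z_m)\leq\Delta(z_n)$ for $m<n$.
- For each $j<k$ there is a set $b_j+\Pi_j\subseteq F_j$, with $\Pi_j$ a finitely generated monoid, that contains all $z_n^j$. Moreover, $z_n^j-z_m^j\in\Pi_j$ for $m<n$.
- For each $j<k$, the pairs $(z_n^j,z_n^{j+1})$ have the property in Lemma 1.

These properties are also inherited by subsequences. Among the infinite subsequences, choose one whose affine hull has least dimension, and renumber it $z_0,z_1,\dots$. Write its hull as $z_0+V$ for a linear subspace $V$. By minimality,

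$$\text{an affine function that is not identically zero on } z_0+V \text{ vanishes at only finitely many } z_n. \tag{2}$$

Let $R_j$ be the period set for $(z_0^j,z_0^{j+1})$ provided by Lemma 1. Define
$$M=\{\,p\in V \mid \Delta(p)\geq0,\ \text{ and }\ (p^j,p^{j+1})\in R_j,\ p^j\in\Pi_j\ \text{ for all } j<k\,\}.$$
This is a monoid of nonnegative integer tuples, and it contains every $z_n-z_0$. Every $z\in z_0+M$ satisfies
$$z^0\to^*z^1\to^*\cdots\to^*z^k\qquad\text{and}\qquad\Delta(z)\geq0. \tag{3}$$

The cone $C=\mathrm{cone}(M)$ is definable, so its closure $Q$ is finitely generated. Every $e\in Q$ lies in $V$ and satisfies $e^j\in\mathrm{cone}(\Pi_j)$ for $j<k$, because these sets are closed.

*Step 2: A Direction of Growth.* Let $S=\{e^0\mid e\in Q\}$, and let $D$ be the cone generated by $\Delta(z_0)$ and $\Delta(Q)$. Both cones are finitely generated. Let $g_1,\dots,g_r$ generate $D$. We claim that
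$$g_1+\dots+g_r\in S-D.$$

Otherwise, Farkas' lemma gives a linear form $\varphi$ with integer coefficients such that $\varphi\geq0$ on $S$, $\varphi\leq0$ on $D$ and $\varphi(\sum g_i)<0$. Since $z_n^0-z_0^0\in S$ and $\Delta(z_n)\in D$, we have
$$\varphi(z_n^0)\geq\varphi(z_0^0)\qquad\text{and}\qquad\varphi(\Delta(z_n))\leq0.$$
The function $\varphi\circ\Delta$ is not identically zero on $z_0+V$, since otherwise $\varphi$ would vanish on $D$. By (2), $\varphi(\Delta(z_n))<0$ for almost all $n$. So $x\mapsto\varphi(x)-\varphi(z_0^0)+1$ ranks almost all $z_n$, contradicting (1).

The claim gives $e\in Q$ such that $e^0$ is a combination of $g_1,\dots,g_r$ with strictly positive coefficients.

*Step 3: Correcting a Surplus.* Let $G=\Delta(z_0+M)\subseteq\mathbb N^d$, and let $\Lambda$ be the group generated by $G$.

The closure of $\mathrm{cone}(G)$ is $D$. Indeed, $G\subseteq D$ and $D$ is closed. Conversely, $\Delta(z_0)\in G$, and for $p\in M$ the vector $\Delta(p)$ is the limit of $\Delta(z_0+tp)/t$ as $t\to\infty$. By continuity, the closure contains $\Delta(Q)$.

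Choose a finite subset of $G$ that generates $\Lambda$. Apply Lemma 2(2) to $K=\mathrm{cone}(G)$ and $\delta=e^0$, with $u$ the sum of this subset, and clear denominators. We obtain a finite set $G_0\subseteq G$ that generates $\Lambda$, and a positive multiple $w$ of $e^0$, such that
$$w=\sum_{g\in G_0}\beta_g\,g\qquad\text{with integers }\beta_g\geq1.$$
Rescale $e$ so that $e^0=w$. Since all $\beta_g$ are positive,

$$\text{for every } u\in\Lambda \text{ there is } \lambda\in\mathbb N \text{ with } \lambda w-u\in\mathbb NG_0. \tag{4}$$

*Step 4: Splicing Two Runs.* By Lemma 2(1) and scaling, there is $q\in M$ with $q+Q\subseteq C$. Both $\Delta(z_0)$ and $\Delta(q)$ lie in $\Lambda$. Let $\nu_0$ and $\nu_1$ be numbers that (4) provides for them, and put $N=\nu_0+\nu_1+1$.

As $q+Ne\in C$, there is an integer $t\geq1$ with $t(q+Ne)\in M$ and $te^j\in\Pi_j$ for all $j<k$. Put
$$B=z_0+tq,\qquad A=B+tNe,\qquad a_j=tNe^j,\qquad \nu=\nu_0+t\nu_1,\qquad \mu=tN-\nu.$$
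Then $A,B\in z_0+M$, $a_j\in\Pi_j$ and $\mu\geq1$. Moreover,
$$\nu w-\Delta(B)=\bigl(\nu_0w-\Delta(z_0)\bigr)+t\bigl(\nu_1w-\Delta(q)\bigr)\in\mathbb NG_0. \tag{5}$$

By (3), we can follow $A$ up to position $j$ and then follow $B$, or the other way round:
$$B^0+tNw=A^0\to^*A^j=B^j+a_j\to^*B^0+\Delta(B)+a_j, \tag{6}$$
$$B^0+a_j\to^*B^j+a_j=A^j\to^*B^0+tNw+\Delta(A). \tag{7}$$

*Step 5: The Pump.* For each $g\in G_0$, choose $y_g\in z_0+M$ with $\Delta(y_g)=g$. We claim that for large $n$,
$$z_n^0-\nu w\geq B^0\qquad\text{and}\qquad z_n^0-\nu w\geq y_g^0\quad\text{for all } g\in G_0.$$
Consider one coordinate. If it is constant along $(z_n^0)$, then it is zero in $p^0$ for all $p\in V$, and in particular in $w$. So both inequalities are equalities in this coordinate. Otherwise it tends to infinity along $(z_n^0)$, by (2). This proves the claim.

Fix such an $n$ and put $c=z_n^0$ and $x_j=z_n^j$. Then $c$ is reachable and $x_j+\mathbb Na_j\subseteq b_j+\Pi_j\subseteq F_j$. All elements of $G_0$ are nonnegative, so (3) and monotonicity give
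$$x\to^*x+u\qquad\text{for all } x\geq c-\nu w \text{ and } u\in\mathbb NG_0. \tag{8}$$

Condition (P1) follows from (8), as $w\in\mathbb NG_0$.

For the first half of (P2), apply (6), and then (8) with (5):
$$c+\mu w=(c-\nu w)+tNw\ \to^*\ (c-\nu w)+\Delta(B)+a_j\ \to^*\ c+a_j.$$

For the second half, (7) gives $c+a_j\to^*c+tNw+\Delta(A)$. The vector $tNw+\Delta(A)$ is nonnegative and lies in $\Lambda$. By (4) and (8), the run extends to a configuration in $c+\mathbb Nw$.

For (P3), the round $z_n$ gives $c\to^*x_j\to^*c+\Delta(z_n)$. As $\Delta(z_n)\in G$, this run extends to $c+\mathbb Nw$ in the same way.

So there is a pump. ∎

### D.3 Forgetting the History

**Lemma 6.** If every round is ranked by one of the affine functions $f_1,\dots,f_m$, then there is a measure.

*Proof.* Let $f(x)=(\max(f_1(x),0),\dots,\max(f_m(x),0))$. This is a Presburger function into $\mathbb N^m$, and no round $z$ satisfies $f(z^0)\leq f(z^k)$.

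*A Product System.* Consider the VAS whose configurations consist of $2k+1$ blocks in $\mathbb N^d$, written $(y_0,\dots,y_{k-1};\,v_0,\dots,v_k)$. The blocks $y_j$ never change. Each block $v_j$ runs an independent copy of the original VAS. Define two Presburger sets:

- the *source set*, where $v_0\in X$ and $v_{j+1}=y_j$ for all $j<k$;
- the *target set*, where $v_j=y_j\in F_j$ for all $j<k$, $v_k\in F_0$ and $f(y_0)\leq f(v_k)$.

A run from the source set to the target set would give a round $z=(y_0,\dots,y_{k-1},v_k)$ with $f(z^0)\leq f(z^k)$. So there is no such run. Let $\Psi$ be the Presburger invariant given by Fact 2.

*Eliminating the Guesses.* For $0\leq j\leq k$, define
$$\Psi_j(y_0,\dots,y_{j-1};\,c)\iff\forall y_j,\dots,y_{k-1}.\ \ \Psi(y_0,\dots,y_{k-1};\ y_0,\dots,y_{j-1},\,c,\,y_j,\dots,y_{k-1}).$$
Each $\Psi_j$ is preserved by steps $c\to c'$, and $\Psi_0$ holds on $X$. For $j<k$, instantiating $y_j$ with $c$ gives
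$$\Psi_j(y_0,\dots,y_{j-1};\,c)\ \Longrightarrow\ \Psi_{j+1}(y_0,\dots,y_{j-1},c;\,c). \tag{9}$$

Let $I$ be the set defined by $\Psi_0$. For $1\leq j\leq k$, let
$$U_j(c)=\{\,u\in\mathbb N^m\mid\exists y_0\in F_0,\dots,y_{j-1}\in F_{j-1}.\ \ f(y_0)\leq u\ \wedge\ \Psi_j(y_0,\dots,y_{j-1};\,c)\,\}.$$
These sets are upward closed and can only grow along steps. They have three further properties.

- **(a)** If $c\in I\cap F_0$, then $f(c)\in U_1(c)$. This follows from (9).
- **(b)** If $1\leq j<k$ and $c\in F_j$, then $U_j(c)\subseteq U_{j+1}(c)$. This also follows from (9).
- **(c)** If $c\in F_0$, then $f(c)\notin U_k(c)$. Otherwise $\Psi$ would meet the target set.

*The Measure.* Define
$$E(c)=\{\,(u,\tau)\in\mathbb N^m\times\mathbb N^k\mid u\notin U_j(c)\text{ for every } j\in\{1,\dots,k\} \text{ with } \tau_j>0\,\}.$$
This is a Presburger family of downward-closed sets that can only shrink along steps. Taking unit vectors for $\tau$ shows that $E(c)$ determines all the sets $U_j(c)$.

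Let $h(c)$ be the least $j\in\{1,\dots,k-1\}$ with $U_j(c)\not\subseteq U_{j+1}(c)$, and let $h(c)=0$ if there is none. The function $h$ is Presburger and depends only on $E(c)$.

Let $c\in I$. If $h(c)\geq1$, then $c\notin F_{h(c)}$ by (b). If $h(c)=0$, then $U_1(c)\subseteq U_k(c)$, so $c\notin F_0$ by (a) and (c). Hence $(I,E,h)$ is a measure. ∎

This completes the proof of Theorem 3.

### D.4 Completeness Proof

*Encoding Programs.* Given a counter program, we define a VAS. It has one coordinate for each counter, each location and each instruction, and a further coordinate $\mathit{idle}$. An instruction $\iota=(\ell,\mathit{take},\mathit{give},\mathit{next})$ becomes two actions.

- The first subtracts $\mathit{take}$ and one unit each from $\ell$ and $\mathit{idle}$. It adds one unit to $\iota$.
- The second subtracts one unit from $\iota$. It adds $\mathit{give}$, $\mathit{next}$ and one unit to $\mathit{idle}$.

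We identify states with the configurations in which $\mathit{idle}=1$ and all instruction coordinates are $0$. A run from a state alternates between states and intermediate configurations, and each pair of actions executes one instruction.

Number the locations $1,\dots,k-1$. Let $X$ be the set of initial states, and let $F_0$ be the set of states that have a thread. For a location $\ell$, let $F_\ell$ consist of

- the states in which $\ell$ is empty or blocked, and
- the configurations in which the coordinate of some instruction at $\ell$ is positive.

**Lemma 7.** If this VAS has a fair sequence, then the program has a fair infinite execution.

*Proof.* Concatenate runs between the members of the sequence.

Suppose the resulting run is finite. Then its last configuration lies in every $F_j$. So it is a state that has a thread and in which every occupied location is blocked. We reach this state and then let all threads make failed attempts in turn, forever.

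Suppose the run is infinite. Then it visits each $F_j$ infinitely often. Let each instruction be executed by the thread that has been at its location longest. A thread that executes an instruction counts as newly arrived, even if it stays at the same location. In each state along the run, let every thread at a blocked location make one failed attempt.

Consider an unfinished thread that, from some point on, stays at $\ell$ and executes no instruction. Then $\ell$ is never empty again. Only finitely many threads are ahead of it, so only finitely many further instructions are executed at $\ell$. As $F_\ell$ is visited infinitely often, $\ell$ is blocked infinitely often. So the thread makes infinitely many failed attempts, and the execution is fair. ∎

**Theorem 1 (Soundness & Completeness).** *A counter program has no fair infinite execution if and only if it has a certificate.*

*Proof.* One direction is Lemma 3. For the other, suppose there is no fair infinite execution. By Lemma 7 and Theorem 3, the VAS has a measure $(I,E,h)$.

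Let $\mathit{Inv}$ be the set of states in $I$, let $\mathit{fuel}=E$, and let $\mathit{resp}=h$, reading $0$ as $\bot$. Conditions (C1) and (C2) follow from Definition 8.

For (C3), let $s\in\mathit{Inv}$ have a thread. Then $s\in F_0$, so $h(s)$ is a location $\ell$. As $s\notin F_\ell$, this location is occupied and not blocked.

An instruction executed at $\ell$ passes through an intermediate configuration $c\in I\cap F_\ell$. Then $h(c)\neq\ell$, so $E(c)\neq E(s)$. Since $E$ never grows, the instruction strictly shrinks the fuel. ∎

## E Case Study: One Zero Test

We prove Theorem 2. Definition 5 applies unchanged to programs in which an instruction may also require a counter to be zero.

*The Program.* The counters are $a,a',b,b',x,y,\mathit{go}$ and $\mathit{stop}$. Initially $a=b=r$ for an arbitrary $r\geq1$, $y=\mathit{go}=1$, and the other counters are $0$. There are two threads.

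The *waiter* has a single instruction. It requires $y\geq1$, moves one unit from $\mathit{go}$ to $\mathit{stop}$, and finishes.

The *dispatcher* starts at $\ell_1$. At each of its locations it can finish if $\mathit{stop}\geq1$. Its other instructions require $\mathit{go}\geq1$ and are listed below, where $u\mapsto v$ moves one unit from $u$ to $v$.

| Location | Instructions |
|---|---|
| $\ell_1$ | $a\mapsto a'$ and $y\mapsto x$, stay; **or** $b\mapsto b'$, go to $\ell_2$; **or** go to $\ell_3$ |
| $\ell_2$ | $a'\mapsto a$, stay; **or** go to $\ell_1$ |
| $\ell_3$ | $x\mapsto y$, stay; **or** if $x=0$, increment $y$ and go to $\ell_4$ |
| $\ell_4$ | $a'\mapsto a$, stay; **or** $b'\mapsto b$, stay; **or** go to $\ell_1$ |

*Termination.* Suppose there is a fair infinite execution. The waiter never succeeds in it, since afterwards the dispatcher's next step would end the program.

The dispatcher is never blocked. It can take only finitely many steps without passing the zero test, so it passes the test infinitely often. Each pass increases $x+y$ by one and leaves $x=0$.

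Between two passes, the dispatcher visits $\ell_2$ at most $r$ times, because $b+b'=r$. During each stay at $\ell_1$ it moves at most $r$ units out of $y$, because $a+a'=r$. So at most $r(r+1)$ units leave $y$ between two passes.

Hence $y\geq1$ holds from some point on, and the waiter's next attempt succeeds. A contradiction.

*No Certificate.* Let $s_{r,n}$ be the initial state for $r$, with $y$ changed to $n$. For $1\leq n\leq r^2$, the dispatcher can lead from $s_{r,n}$ to $s_{r,n+1}$ through a state with $y=0$. It empties $y$ in at most $r$ batches, moves the units back, passes the zero test, and restores $a$ and $b$. In particular, all these states are reachable.

Suppose there is a certificate. If the fuel were constant along such a path, then $\mathit{resp}$ would be constant too. It cannot be $\ell_1$, since the first step is taken there. It cannot be the waiter's location, which is blocked when $y=0$. No other location is occupied in $s_{r,n}$. Therefore
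$$\mathit{fuel}(s_{r,n+1})\subsetneq\mathit{fuel}(s_{r,n})\qquad\text{for }1\leq n\leq r^2.$$

Let $g(r)$ be the least $n\geq1$ such that $s_{r,n+1}\notin\mathit{Inv}$ or this strict inclusion fails. It exists by Dickson's lemma. The function $g$ is Presburger-definable and satisfies $g(r)>r^2$. But a Presburger-definable function on $\mathbb N$ grows at most linearly. A contradiction. ∎
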